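\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\Order}{\mathcal{O}}
\newcommand{\access}{\textnormal{\texttt{access}}}
\newcommand{\replace}{\textnormal{\texttt{replace}}}

\title{CRAM with Less Redundancy:\\ Long Contexts and Iterated Logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A \emph{Compressed Random Access Memory} (CRAM) keeps a string $T$ of length $n$ over an alphabet of size $\sigma$ in $nH_k(T)$ bits plus some redundancy, and lets short substrings be read and overwritten. The best known redundancy for general $k$ with constant-time operations is $\Order(n\log\sigma\cdot((k+1)\log\sigma+\log\log n)/\log n)$ bits. For $\sigma\le\sqrt n$ and any fixed $r$ and $\epsilon>0$, we reduce it to $\Order(n\log\sigma\cdot\log^{(r)}n/\log n)$, simultaneously for all $k$ with $k\log\sigma\le\log^{1-\epsilon}n$. Here $\log^{(r)}$ is the $r$-fold iterated logarithm. The data structure is deterministic and its time bounds hold in the worst case. For longer contexts we give a trade-off between time and redundancy. A cell-probe lower bound shows that the above range of $k$ cannot be extended in constant time, even if $T$ never changes. In particular, constant-time access with redundancy $o(n\log\sigma)$ is impossible when $k\log\sigma$ is a constant fraction of $\log n$.
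\end{abstract}

\section{Introduction}

Sequence collections, large tables and the bit arrays inside other data structures are often highly compressible. A program can profit from this only if it can still read and write any part of the data quickly. The cost of this ability is the \emph{redundancy}, the space used beyond $nH_k(T)$ bits, where $H_k(T)$ is the $k$-th order empirical entropy of the data $T$. In the known constant-time schemes the redundancy grows linearly with $k$, which can cancel the gain from using longer contexts.

We study how small the redundancy can be. Let $T[1..n]$ be a string over $[\sigma]=\{1,\dots,\sigma\}$, and let $\ell=\Theta(\log_\sigma n)$ be the number of characters in a machine word. The operations are:
\begin{itemize}
\item[$\bullet$] $\access(T,i)$: report the $\ell$ characters starting at position $i$.
\item[$\bullet$] $\replace(T,i,X)$: overwrite the characters starting at position $i$ by a string $X$ of length at most $\ell$.
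\end{itemize}
We write $N=n\log\sigma$ for the uncompressed size.

\medskip\noindent
\textbf{Read-only strings:}
Following Sadakane and Grossi~\cite{SG}, Gonz\'alez and Navarro~\cite{GN} and Ferragina and Venturini~\cite{FV} obtained constant-time \access{} with redundancy $\Order(N(k\log\sigma+\log\log n)/\log n)$. This says nothing for $k=\Theta(\log_\sigma n)$. Ga\'nczorz~\cite{Gan} proved lower bounds for certain parsing-based compressors and asked what the time-space trade-off is for such $k$. Smaller redundancy is known for $k=0$~\cite{Pat} and for walks on a fixed graph of constant size~\cite{VWY}.

\medskip\noindent
\textbf{The CRAM:}
Jansson, Sadakane and Sung~\cite{JSS} introduced the dynamic problem. They replace one character in $\Order(1/\epsilon)$ time and add $\Order(\epsilon(k+1)N)$ bits to the read-only bound. Grossi, Raman, Rao and Venturini~\cite{GRRV} achieved constant time with redundancy $\Order(N((k+1)\log\sigma+\log\log n)/\log n)$. To our knowledge, this is the best previous bound for general $k$.

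\medskip\noindent
\textbf{Zeroth-order entropy:}
For $k=0$, Blelloch, Hu, Kuszmaul, Li and Zhou~\cite{BHKLZ} recently gave a randomized constant-time structure. For $\sigma\le\sqrt n$ its redundancy is $\Order(nH_0\log\log n/\log n)+n/\mathrm{polylog}\,n$. They also showed that $\omega(nH_0/\log n)$ is necessary for suitable alphabets, which leaves a gap of almost $\log\log n$. For constant alphabets, redundancy $n/\mathrm{polylog}\,n$ is possible in $\mathrm{poly}(\log\log n)$ time~\cite{LLYZa}.

\subsection{Our contributions}

We work on the word RAM with word size $w=\Theta(\log n)$. As in~\cite{JSS}, space is measured by the highest address in use, and it includes all tables. Logarithms are binary, $n$ is sufficiently large, and hidden constants may depend on the fixed integer $r$.

\begin{theorem}\label{th:main}
Fix $r\ge1$. Let $2\le\sigma\le\sqrt n$, and let $0\le\kappa\le\frac18\log_\sigma n$ and $t\ge1$ be integers. There is a deterministic CRAM, built in $\Order(N/\log n)$ time, with \access{} in $\Order(t)$ and \replace{} in $\Order(t^2)$ worst-case time. At all times and for all $0\le k<\log_\sigma n$ simultaneously, it occupies at most
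\[
nH_k(T)+\Order\left(N\left(\frac{\log^{(r)}n}{\log n}+\delta_k\right)\right)\text{ bits, where }
\delta_k=\begin{cases}\bigl(\frac{\kappa\log\sigma}{\log n}\bigr)^t&\text{if }k\le\kappa,\\[1mm]
\frac{k\log\sigma}{\log n}&\text{if }k>\kappa.\end{cases}
\]
\end{theorem}

The condition $\sigma\le\sqrt n$ is also implicit in~\cite{JSS}, where blocks have $\frac12\log_\sigma n$ characters. The choice $\kappa=\lfloor\log^{1-\epsilon}n/\log\sigma\rfloor$ and $t=\lceil1/\epsilon\rceil$ gives:

\begin{corollary}\label{cor:main}
Fix $r\ge1$ and $\epsilon>0$, and let $2\le\sigma\le\sqrt n$. There is a deterministic CRAM with $\Order(1)$ worst-case time for both operations that occupies $nH_k(T)+\Order(N\log^{(r)}n/\log n)$ bits for all $k$ with $k\log\sigma\le\log^{1-\epsilon}n$ simultaneously. For larger $k<\log_\sigma n$, the same structure occupies $nH_k(T)+\Order(N(k\log\sigma+\log^{(r)}n)/\log n)$ bits.
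\end{corollary}

The limit on $k$ is inherent, even without updates:

\begin{theorem}\label{th:lower}
Let $\log^{2/3}n\le k\log\sigma\le\log n$ and $1\le t\le\log^{1/20}n$. Suppose that a deterministic data structure stores every $T\in[\sigma]^n$ in $nH_k(T)+R$ bits and answers \access{} by probing at most $t$ cells of $w=\Theta(\log n)$ bits. Then
\[
R\ \ge\ N\left(\frac{k\log\sigma}{2t\log n}\right)^{\Order(t)}.
\]
\end{theorem}

Thus, for $\sigma\le\sqrt n$ and $k\le\log_\sigma n$, constant-time \access{} is compatible with redundancy $N/\log^{\Omega(1)}n$ if and only if $k\log\sigma\le\log^{1-\Omega(1)}n$. It is compatible with redundancy $o(N)$ if and only if $k=o(\log_\sigma n)$. For $k=\alpha\log_\sigma n$ with constant $\alpha\le1/8$, the best \access{} time at redundancy $N/\log^{\Omega(1)}n$ lies between $\Omega(\log\log n/\log\log\log n)$ and $\Order(\log\log n)$.

\begin{table}[tb]
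\caption{Previous and new bounds, with $K=k\log\sigma$. The row of~\cite{BHKLZ} holds with high probability. The last two rows assume the parameter ranges of Theorem~\ref{th:main} (with $\kappa=k$) and Theorem~\ref{th:lower}.}
\label{tbl}
\centering\footnotesize
\setlength{\tabcolsep}{4pt}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ccll}
\access & \replace & Redundancy divided by $N$ & Ref.\\ \hline
$\Order(1)$ & --- & $\Order((K+\log\log n)/\log n)$ & \cite{FV,GN}\\
$\Order(1)$ & $\Order(1/\epsilon)$ & $\Order((K+\log\log n)/\log n+(k+1)\epsilon)$ & \cite{JSS}\\
$\Order(1)$ & $\Order(1)$ & $\Order((K+\log\sigma+\log\log n)/\log n)$ & \cite{GRRV}\\
$\Order(1)$ & $\Order(1)$ & $\Order(\frac{H_0}{\log\sigma}\cdot\frac{\log\log n}{\log n})+1/\mathrm{polylog}\,n$, for $k=0$ & \cite{BHKLZ}\\
$\Order(1)$ & $\Order(1)$ & $\Order(\log^{(r)}n/\log n)$, for $K\le\log^{1-\epsilon}n$ & New\\
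$\Order(t)$ & $\Order(t^2)$ & $\Order(\log^{(r)}n/\log n+(K/\log n)^t)$ & New\\
$t$ & any & at least $(K/(2t\log n))^{\Order(t)}$ & New\\ \hline
\end{tabular}
\end{table}

Table~\ref{tbl} places these results next to the earlier ones. Corollary~\ref{cor:main} is never worse than~\cite{GRRV,JSS}, and it improves both terms of their redundancy. For a binary string and $k=\log^{0.99}n$, for example, the redundancy drops from $\Order(n/\log^{0.01}n)$ to $\Order(n\log^{(r)}n/\log n)$. This appears to be new even for read-only strings.

For $k=0$ and $H_0=\Theta(\log\sigma)$, the corollary replaces the factor $\log\log n$ of~\cite{BHKLZ} by $\log^{(r)}n$. If moreover $\sigma=n^{\Theta(1)}$, this closes their gap, because constant update time is impossible for unbounded $r$ (Section~\ref{sec:iter}). Their bound for $k=0$ remains the better one when $H_0$ is very small, and it also covers larger alphabets.

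We use two earlier ideas. The first is to encode a stretch of a Markov chain given the states at \emph{both} its ends. Viola, Weinstein and Yu~\cite{VWY} do this for walks on a fixed graph of constant size, where mixing makes the sampled states nearly independent. Our chain is large, changes with $T$ and need not mix, so we compress the sampled states recursively. The second idea is to re-sort recent updates on time scales given by iterated logarithms. Li, Liang, Yu and Zhou~\cite[Section~2.1]{LLYZb} describe it in a model that counts only moves of equal-sized keys; the resulting trade-off was first obtained for hash tables by Bender et al.~\cite{BFKKL}.

The difficulty in combining the two is that the length of a code depends on its context. We cannot afford to store the lengths, and a query cannot work out the lengths of neighbouring codes. We therefore cut each code into a constant number of pieces, each of which reveals the length of the next, and find the pieces by perfect hashing. Perfect hashing was used for static compressed data by Belazzougui and Venturini~\cite{BV}.

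\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects definitions and tools. Section~\ref{sec:items} decomposes a string into short items with almost no loss of entropy, and Section~\ref{sec:memory} develops the memory manager. Theorem~\ref{th:main} is proved in Section~\ref{sec:cram} and Theorem~\ref{th:lower} in Section~\ref{sec:lower}. Section~\ref{sec:end} lists open problems. Two routine lemmas are proved in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Empirical entropy}

An \emph{order-$k$ model} $\mu$ assigns a distribution $\mu(\cdot\mid s)$ on $[\sigma]$ to every $s\in[\sigma]^k$. By Gibbs' inequality, the usual definition of $H_k$ is equivalent to
\begin{equation}\label{eq:hk}
nH_k(T)=\min_\mu\sum_{i=k+1}^n\log\frac1{\mu(T[i]\mid T[i-k..i-1])}.
\end{equation}

\begin{lemma}[\cite{JSS}]\label{lem:stable}
Changing one character of $T$ changes $nH_k(T)$ by $\Order((k+1)(\log n+\log\sigma))$.
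\end{lemma}

\subsection{Review of Jansson, Sadakane and Sung's data structure}

The structure of~\cite{JSS} cuts $T$ into $\Theta(N/\log n)$ blocks and gives shorter codes to more frequent blocks. The code tables are renewed in phases, while a background process re-encodes the string. Each block loses $\Order(k\log\sigma)$ bits because its first $k$ characters have no context. It loses another $\Order(\log\log n)$ bits in the following memory manager, which we shall use only for auxiliary data.

\begin{lemma}[\cite{JSS}]\label{lem:jss}
An array of $m$ strings of $\Order(w)$ bits each, with total length $s$, can be kept in $s+\Order(w^4+m\log w)$ bits so that a string can be read or rewritten in $\Order(1)$ worst-case time.
\end{lemma}

\subsection{Standard tools}\label{sec:tools}

Put $\lambda=\log^{(r)}n$ and $\Delta=\lceil n^{0.95}\rceil$. We call $\Order(n^{0.99})$ bits \emph{negligible}. From now on, $m$ satisfies $m=\Omega(n/\log n)$ and $m=\Order(n)$.

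We need two deterministic dictionaries with $\Order(w)$-bit values and constant-time operations. Both are tries of constant depth. Their nodes come from a fixed pool and return to it when their last entry is removed.
\begin{itemize}
\item[$\bullet$] A \emph{small dictionary} holds $\Delta\,\mathrm{polylog}\,n$ keys of $\Order(\log n)$ bits. Its fan-out is $\Theta(n^{0.01})$, so its size is negligible.
\item[$\bullet$] A \emph{sparse dictionary} holds $\Order(m/w^2)$ keys from $[m]$. Its root has $\lceil m/w\rceil$ entries and each child has $w$ entries, so it takes $\Order(m)$ bits.
\end{itemize}

Components of varying size are kept in resizable bit arrays called \emph{regions}, placed after all areas of fixed size.

\begin{lemma}\label{lem:regions}
One can keep $\Order(n^{0.2}w^2)$ regions of $\Order(n)$ bits each with negligible extra space and constant-time reading and writing. Any $y$ consecutive resizings that add or remove $z$ words in total take $\Order(y+z+\Delta)$ time.
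\end{lemma}

\begin{lemma}\label{lem:sets}
Let $n^{0.8}\le S\le n$, and let $I\subseteq[S]$ have $a$ elements. Given shared tables of negligible size, built in $\Order(n^{0.99})$ time, each of the following can be built in $\Order(a+S/w^5)$ time and queried in $\Order(1)$ time:
\begin{enumerate}
\item[(i)] a structure of $\Order(a\log(2S/a)+S/w^5)$ bits that returns the rank of a given element of $I$, or the element of a given rank;
\item[(ii)] a structure of $\Order(a+S/w^5)$ bits that evaluates some bijection $I\to[a]$.
\end{enumerate}
\end{lemma}

\section{Entropies of sampled strings}\label{sec:items}

We represent $T$ by a short \emph{verbatim part} and a list of \emph{items}. Item $i$ has a \emph{value} $x_i$ and a \emph{context} $c_i$. Only the values will be stored. Let $b=\lceil\log\sigma\rceil\le2\log\sigma$.

Suppose first that $\kappa\ge1$. Put $\beta=\log n/(\kappa\log\sigma)\ge8$ and
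\[
B=\left\lfloor\frac{3\log n}{4\kappa b}\right\rfloor-1 .
\]
Then $B=\Theta(\beta)$ and $B\ge\max\{2,\beta/8\}$, so $B^4\ge\beta$. Let $h$ be the least integer with $B^h\ge\min\{\beta^t,\log n\}$. We have $1\le h\le\min\{4t,\lceil\log\log n\rceil\}$ and $B^h\le B\log n$.

Cut a prefix of $T$ into \emph{units} $u_0,\dots,u_M$ of $\kappa$ characters, where $M$ is the largest possible multiple of $B^h$. The verbatim part consists of the $\mathrm{polylog}\,n$ remaining characters and the units whose index is a multiple of $B^h$. For each \emph{level} $0\le j<h$ and each multiple $p$ of $B^{j+1}$ with $0\le p<M$, there is an item with \emph{range} $[p,p+B^{j+1}]$,
\[
\text{context }(j,\,u_p,\,u_{p+B^{j+1}})\quad\text{and value }(u_{p+B^j},u_{p+2B^j},\dots,u_{p+(B-1)B^j}).
\]
If $j=h-1$, the two units in the context are verbatim. Otherwise they occur in the context or value of the item's \emph{parent}, the item of level $j+1$ whose range contains its own.

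If $\kappa=0$, we put $h=1$. The items then have an empty context, and their values are consecutive blocks of $\lceil\log n/(4b)\rceil$ characters. A final incomplete block is verbatim.

In both cases there are $m=\Theta(N/\log n)$ items, and a pair $(c_i,x_i)$ fits in $0.8\log n$ bits.

\begin{theorem}\label{th:items}
For every $T$ and every $0\le k<\log_\sigma n$, the verbatim part has $\Order(m+N\delta_k)$ bits, and there are probability distributions $Q(\cdot\mid c)$ such that
\[
\sum_{i=1}^m\log\frac1{Q(x_i\mid c_i)}\le nH_k(T)+\Order(N\delta_k).
\]
\end{theorem}

\begin{proof}
For $\kappa\ge1$ the verbatim part has $\Order(N/B^h)=\Order(N\beta^{-t}+N/\log n)$ bits, and $\beta^{-t}\le\delta_k$. For $\kappa=0$ it has $\Order(w)$ bits. Let $\mu$ attain the minimum in~\eqref{eq:hk}.

Suppose that $\kappa\ge1$ and $k\le\kappa$. For $u,v\in[\sigma]^\kappa$, let $P(u,v)$ be the probability that $\mu$ generates $v$ directly after $u$. This is a stochastic matrix. Put $P_j=P^{B^j}$ and
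\[
Q(v_1,\dots,v_{B-1}\mid j,v_0,v_B)=\frac{P_j(v_0,v_1)P_j(v_1,v_2)\cdots P_j(v_{B-1},v_B)}{P_{j+1}(v_0,v_B)} .
\]
Since $P_{j+1}=P_j^B$, this is a distribution whenever the denominator is positive. For other contexts choose any distribution.

Let $W_j$ be the product of $P_j(u_p,u_{p+B^j})$ over all multiples $p$ of $B^j$ with $0\le p<M$. Then $1\ge W_j\ge W_0\ge2^{-nH_k(T)}$. The product of $Q(x_i\mid c_i)$ over the items of level $j$ is $W_j/W_{j+1}$. The product over all items is therefore $W_0/W_h\ge2^{-nH_k(T)}$, as required.

Now suppose that $\kappa=0$ or $k>\kappa$. On level $0$ the values are disjoint substrings of $T$. Let $Q$ generate the first $k$ characters of such a value uniformly and any others by $\mu$. These items contribute at most $nH_k(T)+mk\log\sigma$. On higher levels, if there are any, let $Q$ be uniform. Those items contribute at most $N/B=\Order(Nk\log\sigma/\log n)$.
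\qed
\end{proof}

\section{Memory management}\label{sec:memory}

A \emph{store} is an array of $m$ cells, divided into segments of $\lceil n^{0.8}\rceil$ cells. A cell is empty or holds a string of $\Order(w)$ bits. Strings that are in the same segment at the same time must have equal length. We may read a cell, \emph{put} a string into an empty cell, or \emph{erase} a cell.

\begin{theorem}\label{th:store}
A store whose strings have total length $s$ can be kept in $s+\Order(m\lambda)$ bits. An empty store is built in $\Order(m)$ time, a read takes $\Order(1)$ time, and any $y$ consecutive puts and erasures take $\Order(y+\Delta)$ time.
\end{theorem}

The proof uses a rebuilding schedule that we shall need again in Section~\ref{sec:cram}.

\subsection{Generations}\label{sec:gen}

Divide $[m]$ into segments of $S$ indices, where $S$ is $\lceil n^{0.8}\rceil$ or $\lceil n^{0.9}\rceil$. We pad $m$ to a multiple of $S$. Each segment has \emph{layers} $0,\dots,r+1$. Layer $0$ is a set of indices, kept as a list and a bit vector. Every other layer consists of \emph{generations}. A generation is a subset of the segment, fixed when it is created. The \emph{size} of such a layer is the sum of the sizes of its generations.

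Every index is either \emph{absent} or \emph{live} in exactly one place, which is layer $0$ or a generation. Indices live in layer $0$ are called \emph{raw}. Initially all indices are absent or live in layer $r+1$, which has at most one generation per segment, and the other layers are empty.

An operation \emph{touches} at most $\Delta$ indices. A touched index joins layer $0$ and becomes raw or absent. If it was live in a generation, it stays there as a \emph{dead} member. A \emph{round} ends after the first operation that brings its number of touches to at least $\Delta$. Define
\[
F_1=w^2,\qquad F_{j+1}=\lceil\log F_j\rceil\quad(1\le j<r),\qquad F_{r+1}=1 .
\]
For $1\le j\le r+1$, group the rounds into \emph{$j$-phases} of $\lceil m/(\Delta F_j)\rceil$ rounds. A $j$-phase contains $\Theta(m/F_j)$ touches.

In each $j$-phase, \emph{sweep $j$} visits all segments in order. A visit collects the indices that are live in layer $j-1$ of the segment, and also those live in layer $r+1$ if $j=r+1$. It empties these layers and makes the collected indices one new generation in layer $j$. The \emph{weight} of the visit is $S/w^2$ plus the size of the emptied layers. At the end of each round, each sweep makes visits until their weight in this round reaches $\gamma\Delta$ or no segment is left. Here $\gamma$ is a sufficiently large constant.

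We store each generation by Lemma~\ref{lem:sets}(i). Each index has a \emph{label} saying that it is absent, or raw, or giving the layer and serial number of the generation in which it is live. Serial numbers restart whenever a layer of a segment is emptied.

\begin{lemma}\label{lem:gen}
\begin{enumerate}
\item[(a)] Each sweep finishes within each of its phases. The visits of one round have total weight $\Order(\Delta)$.
\item[(b)] Summed over all segments, layer $j\le r$ has size $\Order(m/F_{j+1})$ and layer $r+1$ has size at most $m$. A segment has $\Order(F_j)$ generations in layer $j\ge1$.
\item[(c)] The layers and labels take $\Order(m\lambda)$ bits. A label can be read or changed in $\Order(1)$ time.
\end{enumerate}
\end{lemma}

\begin{proof}
Layer $r+1$ always has at most one generation per segment. We treat sweep $j$ and layer $j-1$ by induction on $j$, so assume that sweeps $1,\dots,j-1$ always finish. Charge each member of layer $j-1$, live or dead, to the last touch of its index up to the moment it entered the layer. Distinct members are charged to distinct touches. For $i<j$, a live index spends at most two $i$-phases in layer $i-1$. Hence $\Order(m/F_j)$ touches separate the charged touch from the entry into layer $j-1$.

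Consider the first $j$-phase, or a $j$-phase such that sweep $j$ finished in the previous one. Every member of layer $j-1$ that exists during this phase entered in this phase or the previous one. By the charging there are $\Order(m/F_j)$ such members, with a constant independent of $\gamma$. The terms $S/w^2$ add up to $m/w^2\le m/F_j$, and for $j=r+1$ the top layer adds at most $m$. So the visits of this phase weigh $\Order(m/F_j)$, whereas an unfinished sweep would have made visits of weight at least $\gamma m/F_j$. For large $\gamma$ the sweep finishes. Induction on the phases proves the first statements of (a) and (b).

For $1\le j\le r$, layer $j$ of a segment gains one generation per $j$-phase and is emptied once per $(j+1)$-phase. It therefore has $\Order(F_j)$ generations. A single visit then weighs $\Order(w^2S)=\Order(\Delta)$, which completes (a) and (b).

For (c), layer $0$ takes $\Order(m)$ bits. A generation of size $a$ in layer $j$ satisfies
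\[
a\log(2S/a)\le a\log(2F_j)+S/F_j ,
\]
because $\log y\le y$. The labels of its live members have self-delimiting codes of $\Order(\log(2F_j))$ bits each. By (b), layer $j$ thus costs $\Order((m/F_{j+1})\log(2F_j)+m)$ bits for $1\le j\le r$. This is $\Order(m)$ for $j<r$ and $\Order(m\lambda)$ for $j=r$. Layer $r+1$, the other labels and the terms $S/w^5$ cost $\Order(m)$ bits.

Finally, concatenate the labels in groups of $\lceil\sqrt w\rceil$. A group has $\Order(\sqrt w\log w)$ bits, so a table lookup extracts or changes a label. By Lemma~\ref{lem:jss}, the groups fit in a fixed area of $\Order(m\lambda)$ bits.
\qed
\end{proof}

Each generation gets its own region, so there are $\Order(n^{0.2}w^2)$ regions. In both applications, a generation of size $a$ occupies $\Order(a+S/w^4)$ words. A visit discards $\Order(w^2)$ generations, so the number of words it adds or removes is at most proportional to its weight. By Lemma~\ref{lem:regions}, resizing is therefore covered by the time bounds below.

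\subsection{The store}

\begin{proof}[of Theorem~\ref{th:store}]
Apply Section~\ref{sec:gen} to the cells, with $S=\lceil n^{0.8}\rceil$ and with empty cells absent. A segment that holds $z$ strings keeps them in \emph{slots} $1,\dots,z$ of one region, without gaps, and records $z$ and the common length. It remains to maintain the bijection between non-empty cells and slots.

Each occupied slot carries a copy of the label of its cell, in a second label array. For raw cells, two sparse dictionaries record the bijection in both directions. They suffice by Lemma~\ref{lem:gen}(b). A generation $I$ stores, by Lemma~\ref{lem:sets}(i), the set $J$ of slots that its members occupied when it was created. We maintain the invariant that a live member of rank $p$ in $I$ occupies the slot of rank $p$ in $J$. Thus the slot of a cell and the cell of a slot are both found in $\Order(1)$ time. Since $|J|=|I|$, Lemma~\ref{lem:gen}(c) also bounds the space for the sets $J$ and the slot labels.

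A put uses slot $z+1$ and makes the cell raw. An erasure makes its cell absent. If the vacated slot is not slot $z$, we move the string of slot $z$ into it and make the cell of that string raw. Then we release slot $z$. Each operation touches at most two cells and preserves the invariant.

A visit enumerates the members of the layers to be emptied and recognizes the live ones by their labels. Let $I$ be the set of these cells and $J$ the set of their slots. We build the structures for $I$ and $J$, permute the strings among the slots in $J$ so that the invariant holds, and update the labels and dictionaries. This takes time proportional to the weight of the visit and negligible working space. Any $y$ consecutive operations contain $\Order(y/\Delta+1)$ ends of rounds, so Lemma~\ref{lem:gen}(a) gives the time bound.
\qed
\end{proof}

\section{A data structure for maintaining the CRAM}\label{sec:cram}

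We now prove Theorem~\ref{th:main}. We first need a code that can be read without knowing its length. It iterates the familiar device of grouping symbols of similar probability (see, e.g.,~\cite{BCGNN}).

\begin{lemma}\label{lem:code}
Let $p$ be a distribution on a set $A$ with $|A|\le n$, given by positive integer weights of $\Order(\log n)$ bits. Each $x\in A$ can be encoded by $r+1$ \emph{pieces} of $\Order(\log n)$ bits each and total length at most $\log(1/p(x))+\Order(\lambda)$, so that the length of each piece is determined by the pieces before it. Tables of $\Order(|A|)$ words give these lengths and decode $x$ in $\Order(1)$ time. The tables and all codes are computed in $|A|\,\mathrm{polylog}\,n$ time.
\end{lemma}

\begin{proof}
Put $q(x)=(p(x)+1/|A|)/2$ and partition $A$ according to $\lfloor\log(1/q(x))\rfloor$. There are at most $\log|A|+2$ non-empty classes. If $x$ lies in class $C$, then $q(C)\ge|C|q(x)/2\ge|C|p(x)/4$. So the index of $x$ in $C$ takes
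\[
\lceil\log|C|\rceil\le\log\frac1{p(x)}-\log\frac1{q(C)}+3
\]
bits. This index is the last piece. The earlier pieces encode $C$ in the same way, using the distribution $q$ on the set of classes. After $r$ steps $\Order(\lambda)$ classes remain, and the first piece names one of them by a fixed-length code. The bounds telescope. The tables list the members of each class.
\qed
\end{proof}

We keep the verbatim part in a plain array. We number the items level by level and apply Section~\ref{sec:gen} to them with $S=\lceil n^{0.9}\rceil$. The values of raw items are kept in a sparse dictionary. All other values are encoded, and their pieces are kept in one store, which runs its own independent schedule.

For a generation $G$ of items, let $f(c,x)$ be the number of members that had context $c$ and value $x$ when $G$ was created, and let $f(c)=\sum_xf(c,x)$. The generation holds:
\begin{itemize}
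\item[$\bullet$] For each $c$ with $f(c)>0$, the tables of Lemma~\ref{lem:code} for $p(x)=f(c,x)/f(c)$ on its support. They are reached through an array indexed by $c$ and take $\Order(n^{0.8})$ words in total.
\item[$\bullet$] For each of the $\Order(w)$ piece lengths $e\ge1$, a bijection $\varphi_e:I_e\to[|I_e|]$ from Lemma~\ref{lem:sets}(ii). Here $I_e$ is the set of pairs $(i,y)$ such that piece $y$ of member $i$ has length $e$, regarded as a subset of $[(r+1)S]$.
\item[$\bullet$] For each $e$, an array naming just enough segments of the store to provide $|I_e|$ cells. Piece $y$ of member $i$ belongs in cell number $\varphi_e(i,y)$ among these.
\end{itemize}
Empty pieces are not stored. The invariant is that a live member of $G$ has the context and value it had when $G$ was created, and its pieces are in their cells. The pieces of dead members have been erased.

A generation of size $a$ reserves $(r+1)a+\Order(wn^{0.8})$ cells. By Lemma~\ref{lem:gen}(b) there are $\Order(w^2m/n^{0.9})$ generations, of total size $\Order(m)$. A store of $\Theta(m)$ cells therefore suffices. Its unreserved segments are kept in a free list.

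\subsection{Preprocessing}

Given the contexts and values of $a$ items of one segment, we create a generation by counting the pairs in an array, computing the codes, building the functions $\varphi_e$ and putting the pieces into the store. This takes $\Order(a+S/w^4)$ time and $\Order(a)$ store operations.

Initially each segment becomes one generation in layer $r+1$. An item of level $0$ is extracted from the packed input in $\Order(1)$ time. Each of the $\Order(m/B)$ higher items takes $\Order(B)$ time. The total is $\Order(m)=\Order(N/\log n)$.

\subsection{Algorithm for \texttt{access}}

Given $i$ and $c_i$, we obtain $x_i$ in $\Order(1)$ time as follows. If $i$ is raw, we look it up. Otherwise its label gives its generation. The tables for $c_i$ give the length $e$ of the first piece, and $\varphi_e(i,1)$ gives its cell. That piece gives the length of the second piece, and so on.

The context of an item comes from its parent or from the verbatim part. Descending from level $h-1$, we thus decode the context and value of any item in $\Order(h)$ time. Any $\ell$ consecutive characters are covered by the verbatim part and by the contexts and values of $\Order(1)$ items of level $0$. So \access{} takes $\Order(h)=\Order(t)$ time, and it does not modify the structure.

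\subsection{Algorithm for \texttt{replace}}

The overwritten characters meet the ranges of $\Order(1)$ items on each level. No other item changes its context or value. We proceed as follows.
\begin{enumerate}
\item Decode the old contexts and values of these $\Order(h)$ items, and locate their pieces.
\item Erase those pieces. Touch the items and record their new values as raw.
\item Update the verbatim part.
\item If a round has ended, run the sweeps. A visit first decodes the contexts and values of all items it collects. It then erases their pieces or raw entries, frees the store segments of the discarded generations, which are now empty, and creates the new generation.
\end{enumerate}
The invariant holds after step~3 and after every visit, so each decoding in step~4 is correct. A visit of weight $W$ takes $\Order(hW)$ time and $\Order(W)$ store operations. Any $\Delta$ consecutive replacements make $\Order(h\Delta)$ touches and so end $\Order(h)$ rounds. By Lemma~\ref{lem:gen}(a) and Theorem~\ref{th:store}, they take $\Order(h^2\Delta)$ time. Section~\ref{sec:worst} spreads this work evenly.

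\subsection{Space analysis}

Fix $k$, and take $Q$ from Theorem~\ref{th:items} for the current string. Consider a generation $G$ of size $a$. Let $f'(c,x)\le f(c,x)$ and $f'(c)$ be the counts for its live members. Apart from $\Order(\lambda)$ bits per member, their pieces have total length at most
\begin{align*}
\sum_{c,x}f'(c,x)\log\frac{f(c)}{f(c,x)}
&\le\sum_{c,x}f'(c,x)\log\frac{f'(c)}{f'(c,x)}+\sum_cf'(c)\log\frac{f(c)}{f'(c)}\\
&\le\sum_{i\text{ live in }G}\log\frac1{Q(x_i\mid c_i)}+a .
\end{align*}
Terms with a zero count $f'$ are omitted. The last step uses Gibbs' inequality and $\log y\le y$. Thus outdated code tables cost only $a$ bits in total.

The generations have total size $\Order(m)$, and each item is live at most once. By Theorems~\ref{th:items} and~\ref{th:store}, the store and the verbatim part take
\begin{equation}\label{eq:space}
nH_k(T)+\Order(m\lambda+N\delta_k)
\end{equation}
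bits. The tables, hash functions and segment arrays of $G$ take $\Order(a+S/w^4)$ bits, which sums to $\Order(m)$ over all generations. The layers, labels and raw values take $\Order(m\lambda)$ bits. Hence~\eqref{eq:space} bounds the whole structure. The algorithm uses neither $k$ nor $Q$, so the bound holds for all $k$ at once.

\subsection{Worst-case time}\label{sec:worst}

Call the structure built so far $D$. We queue the replacements and divide them into batches of $\Delta$. We also cut $T$ into chunks of $\ell$ characters. A small dictionary holds the current contents of every chunk modified by one of the last $2\Delta$ replacements, with the time of its last change. Each replacement reads and rewrites at most two chunks and lets at most two entries expire. An \access{} takes each chunk it needs from this dictionary if it is there, and from $D$ otherwise. This is correct provided that batch $i$ is visible in $D$ by the end of batch $i+1$.

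During the first half of batch $i+1$, we execute batch $i$ on $D$ at a rate of $\Order(h^2)$ steps per replacement. This execution writes to a second small dictionary, indexed by word address, and consults it on every read. Queries meanwhile use the unchanged memory. During the second half, we move the $\Order(h^2\Delta)$ entries of that dictionary into memory at the same rate, dropping those beyond the new end of $D$. Queries now consult the dictionary first, so they see the state after batch $i$.

The worst-case times are $\Order(h)$ for \access{} and $\Order(h^2)$ for \replace{}. Up to a negligible amount, the space is the larger of the sizes of $D$ before and after batch $i$. Both states represent strings that differ from the current one in at most $2\Delta\ell$ positions. By Lemma~\ref{lem:stable}, the difference in $nH_k$ is negligible. So~\eqref{eq:space} holds for the current string, and Theorem~\ref{th:main} follows.

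\section{Lower bounds}\label{sec:lower}

\subsection{Long contexts}

We prove Theorem~\ref{th:lower}. The closest earlier bound that we know concerns walks on a long cycle. As noted in~\cite{VWY}, they encode partial sums, which need redundancy $n/w^{\Order(t)}$~\cite{PV}. To obtain a bound as large as $\Omega(N)$, we use strings that list the root-to-leaf paths of labelled trees.

Let $b=\lfloor\log\sigma\rfloor$ and $K=kb=\Theta(k\log\sigma)$. We construct binary strings of length $nb$ and read them as strings of $n$ characters. Any $K$ consecutive bits are returned by $\Order(1)$ calls of \access. After multiplying $t$ by a constant, we may assume that $t$ probes suffice to read them. Put
\[
s=\left\lfloor\frac K{20(t+2)}\right\rfloor,\quad B=\left\lfloor\frac{2tw}s\right\rfloor+1,\quad q=Bt(t+1),\quad d=\frac s{32t},\quad\eta=\frac dq .
\]
Note that $B=\Theta(t^2w/K)$.

\medskip\noindent
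\textbf{The strings.}
Take a complete $B$-ary tree of height $t+1$ in which each node $v$ has an $s$-bit label $X_v$. The \emph{record} of a leaf consists of its number, written in $\lceil(t+1)\log B\rceil$ bits, and the $t+2$ labels on its path from the root. We insert a $0$ after each of these bits and put $110$ in front. All records have the same length, which is at most $K/3$.

Write down the records of the leaves from left to right, continue with further trees, and stop after $nb$ bits. There are $M=\Omega(N/(KB^{t+1}))$ complete trees. Call a bit \emph{fresh} if it belongs to the first written copy of a node's label. The number $\Phi$ of fresh bits does not depend on the labels, and we obtain a family of $2^\Phi$ strings.

\begin{lemma}\label{lem:family}
Every string $T$ of this family satisfies $nH_k(T)\le\Phi$.
\end{lemma}

\begin{proof}
The pattern $11$ occurs exactly at the starts of records. So the $K$ bits before a position reveal its offset in the current record and the whole previous record. They therefore determine the number of the current leaf, whether the next bit is fresh, and its value if it is not. Predict a fresh bit with probability $1/2$ and any other bit with probability $1$. Multiplying over the $b$ bits of a character gives an order-$k$ model, and~\eqref{eq:hk} gives the claim.
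\qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:lower}]
Choose the fresh bits uniformly at random. Let $Z$ be the memory, padded with zeros to $\lceil(\Phi+R)/w\rceil$ cells, which is possible by Lemma~\ref{lem:family}. Since $Z$ determines $T$, it is uniform on $2^\Phi$ states. Suppose for a contradiction that
\begin{equation}\label{eq:assume}
R+w\le d\eta M/w .
\end{equation}

\emph{Step 1: fixing some cells.}
This step is the standard restriction to a dense source~\cite{CDGS,GLMWZ}. Take a largest set $F$ of cells for which some value $z$ has $\Pr[Z_F=z]\ge2^{-(w-\eta)|F|}$; the empty set qualifies. Counting states gives $\Pr[Z_F=z]\le2^{R+w-w|F|}$. Hence $|F|\le(R+w)/\eta\le dM/w$. From now on we condition on $Z_F=z$. By the maximality of $F$,
\begin{equation}\label{eq:dense}
\Pr[Z_G=z']\le2^{-(w-\eta)|G|}\quad\text{for every $G$ disjoint from $F$ and every $z'$.}
\end{equation}
The fresh bits are now uniform on at least $2^{\Phi-dM}$ values. By subadditivity of entropy, there is a complete tree whose labels $X$, of total length $|X|$ bits, satisfy $H(X)\ge|X|-d$. We consider only this tree.

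\emph{Step 2: finding a witness.}
Fix a memory state. For a leaf $u$, let $P_u$ be the set of cells outside $F$ that are probed when its record is read. For a node $v$, let $C_v$ be the intersection of $P_u$ over the leaves below $v$. These sets can only grow from a node to its children, and they have at most $t$ elements. The height is $t+1$, so it is impossible that every internal node has a child with a strictly larger set. Hence some node $v$ with children $v_1,\dots,v_B$ has
\[
C_{v_1}=\dots=C_{v_B}=C_v .
\]
Below each $v_i$ choose $t+1$ leaves, possibly with repetitions, whose sets $P_u$ have intersection $C_v$. To do so, take any leaf below $v_i$, and for each of its cells outside $C_{v_i}$ take a leaf below $v_i$ that avoids this cell.

Read the records of the $B(t+1)$ chosen leaves in order. This makes at most $q$ probes. Number the distinct probed cells outside $F$ in order of first appearance. The \emph{witness} $\omega$ consists of $v$, the chosen leaves and, for each of the $q$ possible probes, the number of its cell or a mark saying that the cell is in $F$ or that the probe is not made. It contains no addresses. With ties broken by a fixed rule, $\omega$ is a function of $Z$. It can be written in
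\[
\Order(Bt^2\log w)=\Order(t^4w\log w/K)
\]
bits. This is at most $d=\Theta(K/t^2)$, because $t^6w\log w=\Order(w^{1.3}\log w)$ and $K^2=\Omega(w^{4/3})$. So $H(\omega)\le d$.

The two non-negative quantities $|X|-H(X\mid\omega=\omega_0)$ and $\log(1/\Pr[\omega=\omega_0])$ therefore have expectations at most $2d$ and $d$ over $\omega_0$. Choose $\omega_0$ for which both are at most $3d$, and condition on $\omega=\omega_0$ as well.

\emph{Step 3: the probed cells are almost independent.}
Let $V=(V_1,\dots,V_{q'})$ be the contents of the numbered cells, where $q'\le q$ is fixed by $\omega_0$. A value of $V$ determines the addresses of these cells, since we can simulate the chosen queries. By~\eqref{eq:dense}, each value of $V$ now has probability at most $2^{-(w-\eta)q'+3d}\le2^{-wq'+4d}$. Hence $w|A|-4d\le H(V_A)\le w|A|$ for all $A\subseteq[q']$. For $A,A'\subseteq[q']$ it follows that
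\[
I(V_A;V_{A'}\mid V_{A\cap A'})=H(V_A)+H(V_{A'})-H(V_{A\cup A'})-H(V_{A\cap A'})\le8d .
\]
If $Y$ is a function of $V_{A'}$, this gives
\begin{equation}\label{eq:meet}
H(Y\mid V_{A\cap A'})=H(Y\mid V_A)+I(Y;V_A\mid V_{A\cap A'})\le H(Y\mid V_A)+8d .
\end{equation}

\emph{Step 4: the contradiction.}
For a chosen leaf $u$ below $v_i$, let $A_u\subseteq[q']$ be the set of numbers of its cells. This set is fixed by $\omega_0$. The record of $u$ contains $X_{v_i}$, so $X_{v_i}$ is a function of $V_{A_u}$. The $t+1$ sets $A_u$ chosen below $v_i$ intersect in a set $A^*$ that is the same for all $i$, and $|A^*|\le t$. Applying~\eqref{eq:meet} $t$ times yields $H(X_{v_i}\mid V_{A^*})\le8td=s/4$. Therefore
\[
Bs-3d\le H(X_{v_1},\dots,X_{v_B})\le tw+Bs/4 .
\]
This is impossible, since $3d\le Bs/4$ and $tw<Bs/2$.

So~\eqref{eq:assume} is false, that is,
\[
R+w>\frac{d^2M}{qw}=\Omega\left(\frac{NK}{t^6wB^{t+2}}\right)=\Omega\left(\frac N{B^{t+5}}\right).
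\]
The last bound is at least $n^{1-o(1)}$, so the term $w$ can be dropped. Finally, $B\le(2t\log n/(k\log\sigma))^{\Order(1)}$.
\qed
\end{proof}

\subsection{The iterated logarithm}\label{sec:iter}

For large alphabets, a known result shows that $r$ must be bounded in Corollary~\ref{cor:main}. Reductions of this kind are used in~\cite{BHKLZ}. Li et al.~\cite[Theorem~1.3]{LLYZb} consider dictionaries with at most $\nu$ keys from $[U]$ and values from $[V]$, where $U\ge3\nu$ and $V=U^{2+\Theta(1)}/\nu^2$. They prove that redundancy $\Order(\nu\log^{(r)}\nu)$, for $r\le\log^*\nu$, forces update time $\Omega(r)$ with cells of $\Theta(\log U)$ bits.

Let $\sigma=n^{\Theta(1)}$, $U=n$, $\nu=\lfloor n/3\rfloor$ and $V=\sigma-1$. Let $T[i]$ be the value of key $i$, or $\sigma$ if the key is missing. Then
\[
nH_0(T)\le\log\left(\binom n\nu V^\nu\right)+\Order(\log n),
\]
and $N/\log n=\Theta(\nu)$. So a CRAM of $nH_0(T)+\Order(N\log^{(r)}n/\log n)$ bits is such a dictionary, and it needs $\Omega(r)$ time for \replace.

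\section{Concluding remarks}\label{sec:end}

Constant-time reading and writing cost only $\Order(\log^{(r)}n)$ redundant bits per word of input, for all contexts of up to $\log^{1-\epsilon}n$ bits. The limit on the context length is necessary for every alphabet, and the iterated logarithm is necessary for polynomial alphabets.

Three questions remain. Is the iterated logarithm necessary for small alphabets? Can the factor $t^{\Order(t)}$ between the trade-offs in Theorems~\ref{th:main} and~\ref{th:lower} be removed? Can $N$ in Corollary~\ref{cor:main} be replaced by $nH_k(T)+n/\mathrm{polylog}\,n$, in the spirit of~\cite{BHKLZ}?

\appendix
\section*{Appendix}

\section{Regions and static sets}\label{app}

Both proofs use standard techniques. We include them to verify the deterministic time bounds. The hashing in Lemma~\ref{lem:sets}(ii) follows the approach of~\cite{FK,HT}.

\begin{proof}[of Lemma~\ref{lem:regions}]
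Cut the regions into pages of $L=\lceil n^{0.6}\rceil$ bits. The pages occupy consecutive frames of memory in any order. Each region has a page table with $\Order(n^{0.4})$ entries, and each frame points back to its entry. A region takes a new frame at the end of memory only when it has no room left. Whenever it has at least $2L$ unused bits it releases its last page, and the last frame of memory is copied into the gap. The tables and the unused bits are negligible.

Let $\Psi$ be the sum over all regions of $\max\{0,(\text{unused bits})-L\}$. Between resizings, $0\le\Psi=\Order(n^{0.8}w^2)$. Growth does not increase $\Psi$, removing a bit increases it by at most one, and releasing a page decreases it by $L$. So the number of bits copied in any period exceeds the number removed by $\Order(n^{0.8}w^2)=\Order(\Delta)$ at most.
\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:sets}]
Radix-sort $I$ in $\Order(a+\sqrt n)$ time. Cut $[S]$ into intervals of length $L=w^6$. For each interval, store the number of earlier elements of $I$ and $\Order(1)$ pointers to its data. This takes $\Order(S/w^5)$ bits.

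Split the elements of each interval into \emph{buckets} of $g=\lceil\sqrt w\rceil$ consecutive elements; the last bucket may be smaller. Each bucket has a record, described below. We store the first element of the bucket and the position of its record, both relative to the interval, in $\Order(\log w)$ bits. The first elements form a static $g$-ary search tree of constant height. A node has $\Order(g\log w)$ bits and is searched by table lookup. So we find the bucket of an element, and the number of elements before that bucket, in $\Order(1)$ time. These data take $\Order(a+S/w^5)$ bits.

For (i), the record lists the gaps between consecutive elements of the bucket, using $\Order(1+\log y)$ bits for a gap $y$. By concavity, the records take $\Order(a\log(2S/a))$ bits. Each has $\Order(g\log w)$ bits, so queries inside a bucket are table lookups. To find the interval containing a given rank, we store the list of non-empty intervals and a vector of $a$ bits marking the first rank in each. A counter for every $\lfloor\frac12\log n\rfloor$ bits and a table give prefix counts in this vector.

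For (ii), the record names a function that maps the bucket bijectively onto $[g']$, where $g'\le g$ is the size of the bucket. Take a prime $p$ with $L<p\le2L$. Choose a random polynomial of degree less than $g'$ over $\mathbb F_p$, and reduce its values modulo $g'$. On a fixed set of $g'$ points the results are independent, and each residue has probability at least $1/(2g')$. So they are distinct with probability at least $g'!/(2g')^{g'}\ge6^{-g'}$.

There are at most $L^{g'}$ possible buckets of size $g'$. Greedy covering therefore yields a list of at most $6^{g'}g'\ln L+1$ functions that contains a bijection for each of them. An index into this list has $\Order(g'+\log w)$ bits, so the records take $\Order(a+S/w^5)$ bits. The lists, a table from buckets to indices and a table of function values are computed once by exhaustive search, in $2^{\Order(g\log w)}=n^{o(1)}$ time.

After sorting, both structures are built in constant time per element and per interval.
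\qed
\end{proof}

\end{document}
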